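\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Conv}{\mathrm{Conv}}

\begin{document}

\title[Sequentially $h$-complete groups]{Sequentially $h$-Complete Groups that are not Countably Compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological group is sequentially $h$-complete if all its continuous homomorphic images are sequentially complete. Countably compact groups have this property, and Dikranjan and Uspenskij asked for a precompact sequentially $h$-complete group that is not countably compact. We solve this problem in ZFC. For every Abelian group $A$ we find a group between $A$ and its Bohr compactification such that all its powers are sequentially $h$-complete, while all its countably compact subspaces are finite.

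We then consider the problem for minimal groups. There are Abelian minimal examples and connected totally minimal ones, whereas every connected sequentially complete minimal Abelian group is $\omega$-bounded, whatever its weight. Finally, we answer a second question from the same list by showing that a sequentially complete, totally disconnected minimal group need not be zero-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Notation and terminology}
The symbols $\N$, $\Z$, $\Q$, $\R$ have their usual meaning, with $0\in\N$. We put $\Z(n)=\Z/n\Z$, $\T=\R/\Z$ and $\cont=2^\omega$. For $t\in\T$, $\|t\|$ is the distance from $t$ to $0$, and $\Conv\leq\T^\N$ is the subgroup of convergent sequences. The direct sum of $\kappa$ copies of $A$ is $A^{(\kappa)}$. A cardinal is {\em Ulam-measurable} when it carries a countably complete free ultrafilter. The cardinal $\cont$ is not Ulam-measurable.

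Topological groups are Hausdorff. We write $\widetilde G$, $c(G)$ and $w(G)$ for the Ra\u\i kov completion, the identity component and the weight of $G$. If $G$ is a compact or discrete Abelian group, $\widehat G$ is its Pontryagin dual, and $\K=\widehat\Q$. Abstract groups are regarded as discrete. An Abelian group $A$ is identified with a dense subgroup of its Bohr compactification $bA$, so every character of $A$ extends to a continuous character of $bA$.

A group $G$ is {\em precompact} if $\widetilde G$ is compact, and {\em $\omega$-bounded} if its countable subsets have compact closure. It is {\em sequentially complete} if it is sequentially closed in $\widetilde G$, and {\em sequentially $h$-complete} if all its continuous homomorphic images are sequentially complete. It is {\em minimal} if it has no strictly coarser Hausdorff group topology, and {\em totally minimal} if all its Hausdorff quotients are minimal. It is {\em locally minimal} if some neighbourhood of $e$ is a neighbourhood of $e$ in no strictly coarser Hausdorff group topology.

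A space is {\em hereditarily disconnected} if its components are points, {\em totally disconnected} if its clopen sets separate points, and {\em zero-dimensional} if they form a base.

\subsection{Historical background on sequential completeness and countable compactness}

An Abelian group all of whose continuous homomorphic images are complete is compact \cite{DU1}. Dikranjan and Tka\v cenko \cite{DT1} studied sequential $h$-completeness, the sequential form of this hypothesis, and proved that it implies pseudocompactness for Abelian, and even for nilpotent, groups. In general one has
$$
\text{countably compact}\ \Longrightarrow\ \text{precompact and sequentially $h$-complete}\ \Longrightarrow\ \text{pseudocompact}.
$$
A full sequential analogue of the theorem from \cite{DU1} would reverse the first arrow for Abelian groups. Dikranjan and Uspenskij \cite[Question 3.1(1)]{DU2}, who use the term ``$h$-sequentially complete'', asked for any example, Abelian or not, showing that this arrow is strict.

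\begin{question}\label{Q1}
Is there a precompact sequentially $h$-complete group that is not countably compact?
\end{question}

The usual way to obtain sequential completeness without countable compactness is to remove all non-trivial convergent sequences. This gives no control over homomorphic images. Indeed, every pseudocompact Abelian group is a quotient of a sequentially complete pseudocompact one \cite{DT1}.

Sequential completeness becomes much stronger in the presence of minimality. Minimal Abelian groups are precompact by the Prodanov--Stoyanov theorem (see \cite{DPS}). The next result was proved for them by Dikranjan and Tka\v cenko \cite{DT2}, and extended to locally minimal groups by Dikranjan, He and Peng \cite{DHP}.

\begin{theorem}[\cite{DT2,DHP}]\label{Thm:known}
Let $G$ be a precompact, sequentially complete, locally minimal Abelian group. If $w(c(G))$ is not Ulam-measurable, then $c(G)=c(\widetilde G)$.
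\end{theorem}

Thus a connected group of this kind is compact unless its weight is Ulam-measurable. In every Ulam-measurable weight there are non-compact $\omega$-bounded examples \cite[Theorem B]{DU2}. Theorem \ref{Thm:known} also shows that a hereditarily disconnected, sequentially complete minimal Abelian group is zero-dimensional. The case of arbitrary groups is \cite[Question 3.1(5)]{DU2}:

\begin{question}\label{Q2}
Must a totally (or hereditarily) disconnected, sequentially complete minimal group be zero-dimensional?
\end{question}

For countably compact groups the answer is positive even without minimality \cite{D}. Without sequential completeness it is negative: Megrelishvili \cite{M2} gave a totally disconnected counterexample, and hereditarily disconnected pseudocompact ones appear in \cite{DL}.

\subsection{Main results}

Call a homomorphism $\lambda\colon\T^\N\to\T$ a {\em generalized limit} if it extends $\lim\colon\Conv\to\T$. By duality, $\lambda$ assigns a ``limit'' to every sequence in every compact Abelian group (see \S\ref{Sec:GL}). For an Abelian group $A$, let $A_\lambda$ be the smallest subgroup of $bA$ that contains $A$ and is closed under this operation. The following theorem of ZFC answers Question \ref{Q1}.

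\begin{introtheorem}\label{ThmA}
There is a generalized limit $\lambda$ such that, for every Abelian group $A$, the precompact group $G=A_\lambda$ has the following properties:
\begin{itemize}
\item[(a)] every closed subgroup of every power of $G$ is sequentially $h$-complete;
\item[(b)] every infinite subset of $G$ contains an infinite set that is closed and discrete in $G$.
\end{itemize}
In particular, all countably compact subspaces of $G$ are finite.
\end{introtheorem}

\begin{introcorollary}\label{CorA}
For every infinite cardinal $\kappa=\kappa^\omega$ there are both Boolean and connected precompact Abelian groups of size $\kappa$ satisfying {\rm(a)} and {\rm(b)}. Every compact Abelian group is a continuous homomorphic image of a precompact Abelian group satisfying {\rm(a)} and {\rm(b)}.
\end{introcorollary}

Next we show that a minimal solution of Question \ref{Q1} can be Abelian, and can be connected, but cannot be both. Item (c) below complements Theorem \ref{Thm:known}, as it involves no restriction on the weight.

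\begin{introtheorem}\label{ThmB}\hfill
\begin{itemize}
\item[(a)] There is an Abelian group of exponent $4$ that is not countably compact, although all its powers are minimal and sequentially $h$-complete.
\item[(b)] There is a connected, totally minimal, precompact, sequentially $h$-complete group that is not countably compact.
\item[(c)] If $G$ is a precompact, sequentially complete, locally minimal Abelian group, then $G\cap c(\widetilde G)$ is $\omega$-bounded. In particular, $G$ is $\omega$-bounded if it is connected.
\end{itemize}
\end{introtheorem}

Both forms of Question \ref{Q2} have a negative answer.

\begin{introtheorem}\label{ThmC}
There is a sequentially complete minimal metabelian group that is not zero-dimensional and has either one of the following properties, chosen in advance:
\begin{itemize}
\item[(a)] it is totally disconnected;
\item[(b)] it is precompact and hereditarily disconnected.
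\end{itemize}
\end{introtheorem}

No such group can be both precompact and totally disconnected (Proposition \ref{Prop:td}).

Generalized limits play here the role that ultrafilter limits play in Bernstein's $p$-compactness \cite{Be}. The outline of the proof of Theorem \ref{ThmA} is to produce, on countable pieces of a group, characters that respect prescribed limits. This outline is borrowed from the constructions of countably compact groups without convergent sequences in \cite{GTW,HMRS}. Our setting brings an additional difficulty. The characters must respect the generalized limit of a sequence and at the same time keep that limit from being a cluster point. In a Boolean group a single character cannot do both, so we work with pairs of characters. Proposition \ref{Prop:key} provides enough such pairs to run a recursion of length $\cont$ with no assumption beyond ZFC.

Section \ref{Sec:Prel} collects known facts and the basic properties of generalized limits. Section \ref{Sec:Char} deals with characters of countable groups, and Section \ref{Sec:A} contains the proofs of Theorem \ref{ThmA} and Corollary \ref{CorA}. Theorems \ref{ThmB} and \ref{ThmC} are proved in Sections \ref{Sec:B} and \ref{Sec:C}. Some questions are left in Section \ref{Sec:Final}.

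\section{Preliminaries}\label{Sec:Prel}

\subsection{Dense subgroups and Baire category}

A subgroup of a topological group $K$ is {\em essential} if it has non-trivial intersection with every non-trivial closed normal subgroup of $K$.

\begin{fact}\label{Fact:dense}
Let $G$ be a dense subgroup of a topological group $K$.
\begin{itemize}
\item[(a)] \cite{Ba,DPS} $G$ is minimal iff $K$ is minimal and $G$ is essential in $K$.
\item[(b)] \cite{DPS} For compact $K$, the group $G$ is totally minimal iff $G\cap N$ is dense in $N$ for all closed normal subgroups $N$ of $K$.
\item[(c)] \cite{ACDD} For compact Abelian $K$, the group $G$ is locally minimal iff there is a neighbourhood $V$ of $0$ in $K$ such that $G\cap N\neq\{0\}$ for all non-trivial closed subgroups $N\subseteq V$ of $K$.
\item[(d)] \cite{CR} For compact $K$, the group $G$ is pseudocompact iff it is mapped onto every metrizable quotient group of $K$. In that case $K=\beta G$.
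\end{itemize}
\end{fact}

\begin{fact}\label{Fact:top}\hfill
\begin{itemize}
\item[(a)] (Pettis; see \cite[9.9]{K}) A non-meagre Borel subgroup of a Polish group is open.
\item[(b)] (Mycielski; see \cite[19.1]{K}) If $X$ is a non-empty Polish space without isolated points and $R\subseteq X^2$ is meagre, then there is $Z\subseteq X$ of size $\cont$ with $(\xi,\xi')\notin R$ for all distinct $\xi,\xi'\in Z$.
\item[(c)] (Arhangel'ski\u\i; see \cite[\S1.7]{AT}) If $G$ is dense in a product of separable metrizable spaces, then every continuous function $G\to\R$ has the form $f\circ p_C$, where $p_C$ is the projection to a countable subproduct and $f$ is continuous on $p_C(G)$.
\end{itemize}
\end{fact}

\subsection{Generalized limits}\label{Sec:GL}

Let $\lambda$ be a generalized limit, $K$ a compact Abelian group and $x\in K^\N$. The map $\chi\mapsto\lambda(\chi\circ x)$ is a character of the discrete group $\widehat K$. Hence there is a unique point $\lambda(x)\in K$ with
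\begin{equation}\label{Eq:def}
\chi(\lambda(x))=\lambda(\chi\circ x)\quad\text{for all }\chi\in\widehat K.
\end{equation}

\begin{lemma}\label{Le:basic}\hfill
\begin{itemize}
\item[(a)] The map $\lambda\colon K^\N\to K$ is a homomorphism, and $\lambda(x)=\lim x$ when $x$ converges.
\item[(b)] $\varphi(\lambda(x))=\lambda(\varphi\circ x)$ for every continuous homomorphism $\varphi$ of $K$ to a compact Abelian group.
\item[(c)] If almost all terms of $x$ lie in a closed subgroup $F$ of $K$, then $\lambda(x)\in F$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b), apply an arbitrary continuous character to both sides of each equality and use \eqref{Eq:def}. In (c), every $\chi\in\widehat K$ vanishing on $F$ vanishes at $\lambda(x)$, since $\chi\circ x$ is eventually $0$.
\end{proof}

\begin{definition}
A precompact Abelian group $G$ is {\em $\lambda$-compact} if $\lambda(x)\in G$ for all $x\in G^\N$.
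\end{definition}

By Lemma \ref{Le:basic}(b), one may compute $\lambda(x)$ in $\widetilde G$ or in any compact Abelian group containing $G$. Lemma \ref{Le:basic} also shows that $\lambda$-compactness is preserved by products, by closed subgroups, and by images and preimages under continuous homomorphisms of compact Abelian groups.

Item (b) of the next proposition parallels the Ginsburg--Saks theorem on countably compact powers \cite{GS}. It shows that every precompact Abelian group with property (a) of Theorem \ref{ThmA} comes from a generalized limit.

\begin{proposition}\label{Prop:char}
Let $G$ be a precompact Abelian group.
\begin{itemize}
\item[(a)] $G$ is sequentially $h$-complete iff for every $x\in G^\N$ there is a generalized limit $\lambda$ with $\lambda(x)\in G$. In that case $G$ is pseudocompact.
\item[(b)] All powers of $G$ are sequentially $h$-complete iff $G$ is $\lambda$-compact for some generalized limit $\lambda$.
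\end{itemize}
\end{proposition}

\begin{proof}
Put $K=\widetilde G$.

(a) Assume the condition on sequences. A continuous homomorphism of $G$ onto a group $H$ extends to $\varphi\colon K\to\widetilde H$, and $\widetilde H$ is compact. Suppose that $x\in G^\N$ and $\varphi(x_n)\to y\in\widetilde H$. Choose $\lambda$ with $\lambda(x)\in G$. Then $y=\lambda(\varphi\circ x)=\varphi(\lambda(x))\in H$.

Conversely, let $G$ be sequentially $h$-complete and $x\in G^\N$. Put $Y=\{\chi\in\widehat K:\chi\circ x\in\Conv\}$. The image of $G$ in $\T^Y$ is sequentially closed, so there is $g\in G$ with $\chi(g)=\lim\chi\circ x$ for all $\chi\in Y$. Therefore
$$
w+\chi\circ x\mapsto\lim w+\chi(g)\qquad(w\in\Conv,\ \chi\in\widehat K)
$$
is a well defined homomorphism on a subgroup of $\T^\N$. As $\T$ is divisible, it extends to a generalized limit $\lambda$, and $\lambda(x)=g$. Finally, the image of $G$ in a metrizable quotient of $K$ is dense and sequentially closed, so Fact \ref{Fact:dense}(d) gives pseudocompactness.

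(b) Powers of a $\lambda$-compact group are $\lambda$-compact, so (a) gives one implication. For the other, let $\mathcal L$ be the set of all generalized limits, and suppose that for each $\lambda\in\mathcal L$ there is $x^\lambda\in G^\N$ with $\lambda(x^\lambda)\notin G$. These sequences are the coordinates of a sequence $x$ in $G^{\mathcal L}$, and $\lambda(x)\notin G^{\mathcal L}$ for every $\lambda$. By (a), $G^{\mathcal L}$ is not sequentially $h$-complete.
\end{proof}

For an Abelian group $A$ define an increasing chain of subgroups of $bA$ by $A_0=A$ and $A_{\xi+1}=\lambda(A_\xi^\N)$, taking unions at limit ordinals. Then $A_\lambda=\bigcup_{\xi<\omega_1}A_\xi$ is the smallest $\lambda$-compact subgroup of $bA$ containing $A$, and $|A_\lambda|\leq|A|^\omega$. The following lemma gives a test for continuity of characters on countable pieces of $A_\lambda$.

\begin{lemma}\label{Le:piece}
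For every countable $C\subseteq A_\lambda$ there are countable subgroups $E\leq A_\lambda$ and $P\leq E^\N$ with $C\subseteq E$ and $\lambda(P)\subseteq E$, having the following property. If a character $z$ of the abstract group $E$ satisfies
\begin{equation}\label{Eq:resp}
z(\lambda(f))=\lambda(z\circ f)\quad\text{for all }f\in P,
\end{equation}
then $z$ extends to a continuous character of $bA$.
\end{lemma}

\begin{proof}
Let the rank of $g\in A_\lambda$ be the least $\xi$ with $g\in A_\xi$. For $g\notin A$ fix a sequence $f_g$ of elements of smaller rank with $\lambda(f_g)=g$. Closing off in $\omega$ steps, we get a countable subgroup $E\supseteq C$ that contains all terms of $f_g$ for each $g\in E\setminus A$. Let $P$ be generated by these sequences $f_g$.

Given $z$ satisfying \eqref{Eq:resp}, extend $z|_{E\cap A}$ to a character of $A$, and then to a continuous character $\chi$ of $bA$. If $g\in E\setminus A$ and $\chi$ agrees with $z$ on the elements of $E$ of smaller rank, then
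$$
\chi(g)=\lambda(\chi\circ f_g)=\lambda(z\circ f_g)=z(g).
$$
By induction, $\chi|_E=z$.
\end{proof}

\section{Pairs of characters of countable Abelian groups}\label{Sec:Char}

For a countable Abelian group $E$, the group $\widehat E$ is compact and metrizable. We first determine which sequences in $E$ converge under many characters.

\begin{definition}
A sequence in an Abelian group is {\em almost constant} if almost all its terms lie in one coset of a finite subgroup.
\end{definition}

\begin{lemma}\label{Le:meagre}
If $E$ is a countable Abelian group and $f\in E^\N$ is not almost constant, then $C_f=\{z\in\widehat E:z\circ f\in\Conv\}$ is meagre in $\widehat E$.
\end{lemma}

\begin{proof}
The set $C_f$ is a Borel subgroup. If it is not meagre, then it is open, and its annihilator $F\leq E$ is finite. Put $d_n=f_{n+1}-f_n$. By dominated convergence for the normalized Haar measure of $C_f$,
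$$
\int_{C_f}e^{2\pi i z(d_n)}\,dz\longrightarrow1.
$$
This integral is $0$ when $d_n\notin F$. So $d_n\in F$ for almost all $n$, and $f$ is almost constant.
\end{proof}

The next notion is a form of lacunarity that makes sense in every Abelian group.

\begin{definition}
A sequence $h=(h_m)$ in an Abelian group $E$ is {\em thin} if there are characters $u_n$ of $E$, $n\in\N$, such that
\begin{itemize}
\item[(T1)] $\sum_n\|u_n(a)\|<\infty$ for every $a\in E$;
\item[(T2)] $\liminf_m\|u_m(h_m)\|\geq1/4$;
\item[(T3)] $\lim_m\sum_{n>m}\|u_n(h_m)\|=0$.
\end{itemize}
\end{definition}

By (T1) and (T2), a group with a thin sequence is infinite.

\begin{lemma}\label{Le:thin}\hfill
\begin{itemize}
\item[(a)] Let $h$ be thin in $E$. Then $(h_m-g)$ is thin for each $g\in E$. Moreover, $h$ is thin in every subgroup of $E$ containing its terms, and in every Abelian group containing $E$.
\item[(b)] Every infinite subset of an Abelian group contains an injective thin sequence.
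\end{itemize}
\end{lemma}

\begin{proof}
(a) The same characters work for $(h_m-g)$, because $\sum_{n\geq m}\|u_n(g)\|\to0$. For a subgroup, restrict the $u_n$. Condition (T1) says that $(u_n)$ is a homomorphism from $E$ to the group $\{t\in\T^\N:\sum\|t_n\|<\infty\}$. This group is divisible, so the homomorphism extends to any Abelian group containing $E$.

(b) By (a) we may assume that the infinite set $S$ lies in a countable group $E=\{a_0,a_1,\dots\}$. Having chosen $h_m$ for $m<n$, let
$$
V_n=\{z\in\widehat E:\|z(a)\|<2^{-n}\text{ for }a\in\{a_0,\dots,a_n,h_0,\dots,h_{n-1}\}\}.
$$
The polar $\{a\in E:\|z(a)\|\leq1/4\text{ for all }z\in V_n\}$ of this neighbourhood of $0$ is compact in the discrete group $E$, hence finite. Pick $h_n\in S$ outside the polar and different from the previous terms. Then pick $u_n\in V_n$ with $\|u_n(h_n)\|>1/4$. Conditions (T1)--(T3) follow.
\end{proof}

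We identify $\widehat E\times\widehat E$ with the dual of $E\times E$. So for $z=(z_1,z_2)$ and a sequence $f=(f_1,f_2)$ in $E\times E$ we have $z\circ f=z_1\circ f_1+z_2\circ f_2$.

\begin{proposition}\label{Prop:key}
Let $h$ be a thin sequence in a countable Abelian group $E$. Let $Q$ be a countable set of sequences in $E\times E$, none of them almost constant, and let $\Conv\leq W\leq\T^\N$ with $|W/\Conv|<\cont$. Then there is $z=(z_1,z_2)\in\widehat E\times\widehat E$ such that
\begin{itemize}
\item[(a)] $\liminf_m\max\{\|z_1(h_m)\|,\|z_2(h_m)\|\}\geq1/10$;
\item[(b)] $z\circ f\notin W$ for all $f\in Q$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(u_n)$ witness that $h$ is thin. After deleting finitely many initial terms of both sequences, we may assume that $\|u_m(h_m)\|>1/5$ for all $m$. Put $Y=\widehat E\times\widehat E$ and $D=\{0,1\}^2$. For $y\in Y$ write $|y|_m=\max_i\|y_i(h_m)\|$. For $d=(\varepsilon_1,\varepsilon_2)\in D$ write $du_n=(\varepsilon_1u_n,\varepsilon_2u_n)\in Y$. We shall use the following observation:
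\begin{itemize}
\item[($*$)] for $y\in Y$ and $m\in\N$, at most one $d\in D$ satisfies $|y+du_m|_m\leq1/10$.
\end{itemize}
Indeed, $|du_m-d'u_m|_m>1/5$ whenever $d\neq d'$.

For $\xi=(y,(d_n))\in Y\times D^\N$ define
$$
s_m(\xi)=y+\sum_{n\leq m}d_nu_n,\qquad s(\xi)=\lim_ms_m(\xi).
$$
By (T1) the series converges at each element of $E$, uniformly in $\xi$. So $s\colon Y\times D^\N\to Y$ is well defined and continuous. The set
$$
X=\{\xi\in Y\times D^\N:|s_m(\xi)|_m>1/10\text{ for all }m\}
$$
is a $G_\delta$, hence a Polish space. It is non-empty, since by ($*$) the digits $d_m$ can be chosen one after another. By (T3), $z=s(\xi)$ satisfies (a) for every $\xi\in X$.

\begin{claim*}
The continuous map $\delta\colon X\times X\to Y$, $\delta(\xi,\xi')=s(\xi)-s(\xi')$, sends non-empty open sets to sets with non-empty interior.
\end{claim*}

\noindent{\em Proof of the claim.}
Let $O\subseteq X\times X$ be an open neighbourhood of $(\xi,\xi')$, where $\xi=(y,(d_n))$ and $\xi'=(y',(d_n'))$. Choose $N\in\N$ and open sets $U\ni y$, $U'\ni y'$ such that $O$ contains every pair of points of $X$ of the form
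$$
\eta=(v,(d_0,\dots,d_{N-1},e_N,e_{N+1},\dots)),\qquad
\eta'=(v',(d_0',\dots,d'_{N-1},e_N,e_{N+1},\dots))
$$
with $v\in U$ and $v'\in U'$. The first $N$ inequalities defining $X$ are open conditions that do not involve the digits $e_n$. Shrinking $U$ and $U'$, we may assume that they hold for all $v\in U$ and $v'\in U'$.

Fix such $v$ and $v'$, and choose the common digits $e_m$, $m\geq N$, recursively. By ($*$), the $m$-th inequality for $\eta$ excludes at most one of the four values of $e_m$, and so does the $m$-th inequality for $\eta'$. Hence we can arrange that $\eta,\eta'\in X$. The tails cancel, and
$$
\delta(\eta,\eta')=v-v'+\sum_{n<N}(d_nu_n-d_n'u_n).
$$
So $\delta(O)$ contains a translate of the open set $U-U'$. The claim is proved.

\smallskip

By the claim, the preimage under $\delta$ of a closed nowhere dense set is closed and nowhere dense. Since $Y$ is an infinite compact group, Lemma \ref{Le:meagre} applied to $E\times E$ shows that $M=\{0\}\cup\bigcup_{f\in Q}C_f$ is meagre in $Y$. Thus $R=\delta^{-1}(M)$ is meagre in $X\times X$. As $R$ contains the diagonal, $X$ has no isolated points. Let $Z\subseteq X$ be given by Fact \ref{Fact:top}(b).

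For a fixed $f\in Q$, the sequences $s(\xi)\circ f$, $\xi\in Z$, are pairwise incongruent modulo $\Conv$. So $s(\xi)\circ f\in W$ for at most $|W/\Conv|$ points $\xi\in Z$. Letting $f$ vary, we exclude at most $\omega\cdot|W/\Conv|<\cont$ points of $Z$. For any remaining $\xi$, the pair $z=s(\xi)$ satisfies (b).
\end{proof}

\section{Groups without infinite countably compact subspaces}\label{Sec:A}

\subsection{Construction of the generalized limit}

A {\em task} is a quadruple $(E,P,\Lambda,h)$, where $E$ is a countable Abelian group, $P$ is a countable subgroup of $E^\N$, $\Lambda\colon P\to E$ is a homomorphism and $h$ is a thin sequence in $E$. Up to isomorphism there are at most $\cont$ tasks. Fix a list $(t_\alpha)_{\alpha<\cont}$ of tasks in which every isomorphism type occurs cofinally often, and write $\T^\N=\{w_\alpha:\alpha<\cont\}$.

We define an increasing chain of subgroups $W_\alpha\leq\T^\N$, $\alpha<\cont$, and homomorphisms $\lambda_\alpha\colon W_\alpha\to\T$ extending one another, so that $|W_\alpha/\Conv|\leq|\alpha|+\omega$. Start with $W_0=\Conv$ and $\lambda_0=\lim$, and take unions at limit stages.

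Suppose that $\lambda_\alpha$ is defined. Say that a task $(E,P,\Lambda,h)$ is {\em ready at $\alpha$} if
\begin{equation}\label{Eq:ready}
z\circ f\in W_\alpha\quad\text{and}\quad\lambda_\alpha(z\circ f)=z(\Lambda f)
\end{equation}
for all $z\in\widehat E$ and all almost constant $f\in P$.

If $t_\alpha$ is not ready at $\alpha$, put $W'=W_\alpha$ and $\lambda'=\lambda_\alpha$. If $t_\alpha=(E,P,\Lambda,h)$ is ready, let $Q$ consist of the pairs $(f_1,f_2)\in P\times P$ in which $f_1$ or $f_2$ is not almost constant. Such a pair is not almost constant as a sequence in $E\times E$. Apply Proposition \ref{Prop:key} with $W=W_\alpha$ to get $(z_1,z_2)$. Let $W'$ be the group of all sums $w+z_1\circ f_1+z_2\circ f_2$ with $w\in W_\alpha$ and $f_1,f_2\in P$, and put
$$
\lambda'(w+z_1\circ f_1+z_2\circ f_2)=\lambda_\alpha(w)+z_1(\Lambda f_1)+z_2(\Lambda f_2).
$$
To see that this defines a homomorphism, suppose that $w+z_1\circ f_1+z_2\circ f_2=0$. By Proposition \ref{Prop:key}(b), both $f_1$ and $f_2$ are almost constant. Then \eqref{Eq:ready} shows that the right-hand side equals $\lambda_\alpha(0)=0$.

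In either case, let $\lambda_{\alpha+1}$ be any homomorphic extension of $\lambda'$ to $W_{\alpha+1}=W'+\langle w_\alpha\rangle$. The group $W_{\alpha+1}/W_\alpha$ is countable, so the cardinality bound is preserved.

The union $\lambda=\bigcup_{\alpha<\cont}\lambda_\alpha$ is a generalized limit. If a task $(E,P,\Lambda,h)$ is ready at all sufficiently large $\alpha$, then an isomorphic copy of it was treated at some stage. Hence there are $z_1,z_2\in\widehat E$ such that
\begin{equation}\label{Eq:done}
\lambda(z_i\circ f)=z_i(\Lambda f)\ \ (f\in P,\ i=1,2),\qquad
\liminf_m\max_i\|z_i(h_m)\|\geq\tfrac1{10}.
\end{equation}
We keep this $\lambda$ fixed until the end of \S\ref{Sec:Bex}.

\subsection{Closed discrete subsets of $A_\lambda$: proof of Theorem \ref{ThmA}}

\begin{proof}[{\bf Proof of Theorem \ref{ThmA}}]
Closed subgroups of powers of $A_\lambda$ are $\lambda$-compact, so (a) follows from Proposition \ref{Prop:char}(a).

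To prove (b), let $S\subseteq A_\lambda$ be infinite. By Lemma \ref{Le:thin}(b), $S$ contains an injective sequence $(x_m)$ that is thin in the abstract group $A_\lambda$. It suffices to show that no $g\in A_\lambda$ is a cluster point of $(x_m)$.

Fix $g$, and let $E$ and $P$ be given by Lemma \ref{Le:piece} for $C=\{g\}\cup\{x_m:m\in\N\}$. Put $\Lambda=\lambda|_P$ and $h_m=x_m-g$. By Lemma \ref{Le:thin}(a), $(E,P,\Lambda,h)$ is a task. We check that it is ready at all sufficiently large stages.

Let $f\in P$ be almost constant. Write $f_n=a+f_n'$, where $a\in E$ and almost all $f_n'$ lie in a finite subgroup $F$ of $E$. Then $\lambda(f')\in F$ by Lemma \ref{Le:basic}(c). Given a character $z$ of the abstract group $E$, choose a continuous character $\chi$ of $bA$ that agrees with $z$ on the finite group $F$. The sequences $\chi\circ f'$ and $z\circ f'$ are eventually equal, so
$$
z(\Lambda f)=z(a)+\chi(\lambda(f'))=z(a)+\lambda(\chi\circ f')=z(a)+\lambda(z\circ f')=\lambda(z\circ f).
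$$
Moreover, the class of $z\circ f$ modulo $\Conv$ depends only on $z|_F$. Hence, as $z$ and the almost constant $f\in P$ vary, the sequences $z\circ f$ lie in countably many cosets of $\Conv$. Since $\cont$ has uncountable cofinality, all these sequences belong to $W_\alpha$ for large $\alpha$. This gives \eqref{Eq:ready} for such $\alpha$.

We thus obtain $z_1,z_2$ as in \eqref{Eq:done}. By Lemma \ref{Le:piece} they extend to continuous characters $\chi_1,\chi_2$ of $bA$. The neighbourhood
$$
\{y\in A_\lambda:\|\chi_i(y-g)\|<1/20\text{ for }i=1,2\}
$$
of $g$ contains only finitely many terms $x_m$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{CorA}}]
If $|A|=\kappa=\kappa^\omega$, then $|A_\lambda|=\kappa$. For $A=\Z(2)^{(\kappa)}$ the group $bA$ is Boolean, and so is $A_\lambda$. For $A=\Q^{(\kappa)}$ the group $\mathrm{Hom}(A,\T)$ is torsion-free, so $bA$ is connected. As $A_\lambda$ is pseudocompact and dense in $bA$, Fact \ref{Fact:dense}(d) gives $bA=\beta A_\lambda$. Hence $A_\lambda$ is connected. Finally, if $A$ is the underlying abstract group of a compact Abelian group $K$, then the identity map extends to a continuous homomorphism $bA\to K$, which maps $A_\lambda$ onto $K$.
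\end{proof}

\section{Minimal sequentially $h$-complete groups}\label{Sec:B}

\subsection{Two minimal examples}\label{Sec:Bex}

Let $A=\Z(2)^{(\omega)}$ and $H=A_\lambda$, and identify $bA$ with $\Z(2)^\cont$. We combine $H$ with two standard sources of non-compact minimal groups: dense subgroups of powers of $\Z(4)$ containing all elements of order $2$, and $\Sigma$-products of simple compact groups. Both are used, for instance, in \cite[\S4.2 and \S6]{DHP}.

\begin{proof}[{\bf Proof of Theorem \ref{ThmB}(a)}]
Let $q\colon\Z(4)^\cont\to\Z(2)^\cont$ be the canonical map and $G=q^{-1}(H)$. This group is $\lambda$-compact, so its powers are sequentially $h$-complete. It is not countably compact, because $q(G)=H$. For every $\kappa$, the group $G^\kappa$ is dense in $(\Z(4)^\cont)^\kappa$ and contains all elements of order $2$. So it is essential, and hence minimal.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ThmB}(b)}]
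Let $L=\mathrm{SO}(3)$, fix a copy of $\Z(2)$ in $L$, and put $J=\cont\times\omega_1$. Identify $\Z(2)^\cont$ with the closed subgroup $\Delta\leq L^J$ of all $\Z(2)$-valued functions that do not depend on the second variable. Then $H\leq\Delta$. Let $\Sigma$ be the normal subgroup of countably supported elements of $L^J$, and put $G=\Sigma H$.

The group $\Sigma$ is connected and dense, so $G$ is connected. Since $L$ is simple and non-Abelian, the closed normal subgroups of $L^J$ are the subproducts. Each of them meets $\Sigma$ in a dense subgroup, so $G$ is totally minimal by Fact \ref{Fact:dense}(b). As $\Sigma\cap\Delta=\{e\}$, the closed subgroup $G\cap\Delta$ of $G$ equals $H$. Thus $G$ is not countably compact.

Every continuous homomorphism of $G$ onto a topological group extends to the compact completions. So every continuous homomorphic image of $G$ is topologically isomorphic to a projection $p_I(G)$ with $I\subseteq J$. Suppose that $p_I(\sigma_nh_n)\to x\in L^I$, where $\sigma_n\in\Sigma$ and $h_n\in H$. Let $C$ be the union of the supports of the $\sigma_n$, a countable set. Then $h_n\to x$ on $I\setminus C$. The group $p_{I\setminus C}(H)$ is sequentially complete, so $x$ agrees on $I\setminus C$ with some $h\in H$. Hence $x\in p_I(\Sigma h)\subseteq p_I(G)$.
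\end{proof}

\subsection{The connected Abelian case}

We pass to a torsion-free compact group, in which local minimality yields essentiality. This reduction comes from \cite{DT2,DU2} for minimal groups and from \cite[\S4.1]{DHP} for locally minimal ones. The finite rank argument in the claim below is that of \cite[Lemma 3.3]{DHP}.

\begin{proof}[{\bf Proof of Theorem \ref{ThmB}(c)}]
The dual of $c(\widetilde G)$ is torsion-free, so it embeds in some $\Q^{(I)}$. Dually, there is a continuous surjective homomorphism $f\colon\K^I\to c(\widetilde G)$. The subgroup $G_1=f^{-1}(G\cap c(\widetilde G))$ is sequentially closed in $\K^I$, and it suffices to show that $G_1$ is $\omega$-bounded.

First, $G_1$ is essential in $\K^I$. Indeed, let $V\subseteq\widetilde G$ be as in Fact \ref{Fact:dense}(c). A non-trivial closed subgroup $N$ of $\K^I$ is compact and torsion-free, so it is not a Lie group. Hence $N$ has a non-trivial closed subgroup $N'\subseteq f^{-1}(V)$. Either $f(N')=\{0\}$ or $f(N')\cap G\neq\{0\}$, and in both cases $N'\cap G_1\neq\{0\}$.

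For $J\subseteq I$ regard $\K^J$ as a subgroup of $\K^I$, and let $\mathcal I=\{J\subseteq I:\K^J\leq G_1\}$. This family is closed under subsets and finite unions. It is also closed under countable unions, because $G_1$ is sequentially closed.

\begin{claim*}
There is no infinite sequence of pairwise disjoint subsets of $I$ outside $\mathcal I$.
\end{claim*}

\noindent{\em Proof of the claim.}
Suppose that $(J_n)$ is such a sequence, and pick $x_n\in\K^{J_n}\setminus G_1$. Let $C_n\leq\K^{J_n}$ consist of the functions that are constant on each fibre of $x_n\colon J_n\to\K$. Then $x_n\in C_n$, and $C_n$ is a product of at most $\cont$ copies of $\K$. So $C=\prod_nC_n$ is a closed subgroup of $\K^I$ of weight at most $\cont$.

Let $M$ be the closure of $G_1\cap C$. The group $G_1\cap C$ is sequentially complete. It is essential in $C$, and therefore in $M$, so it is minimal. Theorem \ref{Thm:known} gives $c(M)\leq G_1$.

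The annihilator $M^\perp\leq\widehat C$ has finite rank. Otherwise some homomorphism $\varphi\colon\widehat C\to\Q$ maps $M^\perp$ onto $\Q$. Then $\ker\varphi+M^\perp=\widehat C$, so the non-trivial closed subgroup $(\ker\varphi)^\perp$ of $C$ meets $M$ trivially. This is impossible, since $M$ is essential in $C$.

Now $\widehat C=\bigoplus_n\widehat{C_n}$ with torsion-free summands, so $M^\perp\leq\bigoplus_{n<m}\widehat{C_n}$ for some $m$. Hence $C_m\leq M$. As $C_m$ is connected, $x_m\in c(M)\leq G_1$, a contradiction. The claim is proved.

\smallskip

If $I\in\mathcal I$, then $G_1$ is compact. Otherwise the claim shows that the Boolean algebra $\mathcal P(I)/\mathcal I$ is finite and non-trivial. Choose a partition $I=I_1\cup\dots\cup I_k$ representing its atoms. For each $j$, the subsets of $I_j$ outside $\mathcal I$ form a countably complete ultrafilter on $I_j$, possibly principal. Since $|\K|=\cont$ is not Ulam-measurable, every function $I_j\to\K$ is constant on a member of this ultrafilter.

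It follows that $\K^I=G_0+\Delta$, where $G_0=\bigcup_{J\in\mathcal I}\K^J\leq G_1$ and $\Delta\cong\K^k$ consists of the functions constant on each $I_j$. Therefore $G_1=G_0+(G_1\cap\Delta)$. The group $G_1\cap\Delta$ is compact, being sequentially closed in the compact metrizable group $\Delta$. Every countable subset of $G_1$ is thus contained in a compact subgroup $\K^J+(G_1\cap\Delta)$ of $G_1$, with $J\in\mathcal I$.
\end{proof}

\section{Sequentially complete minimal groups of positive dimension}\label{Sec:C}

\subsection{Sequentially closed subgroups of powers}

We shall turn suitable metrizable minimal groups into sequentially complete ones. For a subgroup $L$ of a topological group $\Gamma$ consider the condition:
\begin{itemize}
\item[($\dagger$)] there are an abstract group $A$ and a non-empty set $\Phi$ of surjective homomorphisms $A\to L$ such that a sequence $(a_n)$ in $A$ is eventually constant whenever $(\varphi(a_n))$ converges in $\Gamma$ for all $\varphi\in\Phi$.
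\end{itemize}

\begin{lemma}\label{Le:power}
If $L\leq\Gamma$ satisfies $(\dagger)$, then there are a non-empty set $S$ and a subgroup $G\leq L^S$ that is sequentially closed in $\Gamma^S$ and satisfies $p_C(G)=L^C$ for all countable $C\subseteq S$.
\end{lemma}

\begin{proof}
Let $S$ be the set of eventually constant functions $s\colon\omega_1\to\Phi$, and let $\varphi_s$ be the eventual value of $s$. Let $G$ consist of all $x\in L^S$ of the form
$$
x(s)=\varphi_s(a(s|_\alpha)),
$$
where $\alpha<\omega_1$ and $a\colon\Phi^\alpha\to A$ is an arbitrary map. In such a representation $\alpha$ can be increased. So countably many elements can be represented with a common $\alpha$, and in particular $G$ is a subgroup. If $C\subseteq S$ is countable, then $s\mapsto s|_\alpha$ is injective on $C$ for some $\alpha$. As each $\varphi_s$ is surjective, $p_C(G)=L^C$.

Let $x_n\in G$ converge to $x\in\Gamma^S$, and represent $x_n$ by $a_n\colon\Phi^\alpha\to A$. For all $r\in\Phi^\alpha$ and $\varphi\in\Phi$ there is $s\in S$ with $s|_\alpha=r$ and $\varphi_s=\varphi$. So $\varphi(a_n(r))$ converges. By ($\dagger$), $a_n(r)$ is eventually equal to some $a(r)$. The map $a$ represents $x$, so $x\in G$.
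\end{proof}

\begin{proposition}\label{Prop:transfer}
Let $\Gamma$ be a minimal Polish group with trivial centre, $N$ an essential closed normal subgroup of $\Gamma$, and $L\geq N$ a dense subgroup of $\Gamma$ that is not zero-dimensional. Suppose that $L/N\leq\Gamma/N$ satisfies $(\dagger)$. Then some power of $L$ has a sequentially complete minimal subgroup $G$ that is not zero-dimensional and projects onto $L$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Le:power} to $L/N$, and let $G$ be the preimage in $\Gamma^S$ of the resulting group. Then $N^S\leq G\leq L^S$, and $p_C(G)=L^C$ for countable $C$. The group $G$ is dense and sequentially closed in the complete group $\Gamma^S$, so it is sequentially complete.

Products of minimal groups with trivial centre are minimal \cite{M1}; we recall the argument for $\Gamma^S$. Let $\tau$ be a coarser Hausdorff group topology. The kernel of the projection $p_s$ is the centralizer of the $s$-th factor $\Gamma_s$, so it is $\tau$-closed. By minimality of $\Gamma$, the quotient of $\tau$ under $p_s$ is the topology of $\Gamma$. Hence all $p_s$ are $\tau$-continuous, and $\tau$ is the product topology.

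Let $M$ be a closed normal subgroup of $\Gamma^S$ containing an element $x$ with $x(s)\neq e$. Some commutator of $x$ with an element of $\Gamma_s$ is non-trivial. So $M\cap\Gamma_s$ is a non-trivial closed normal subgroup of $\Gamma_s$, and it meets $N^S$ non-trivially. Thus $G$ is essential, and hence minimal by Fact \ref{Fact:dense}(a).

Suppose that $G$ is zero-dimensional. Fix $s\in S$ and a neighbourhood $V$ of $e$ in $L$, and choose a clopen set $U\ni e$ in $G$ with $p_s(U)\subseteq V$. By Fact \ref{Fact:top}(c), $U=G\cap p_C^{-1}(U')$ for a countable $C\ni s$ and a clopen subset $U'$ of $p_C(G)=L^C$. The trace of $U'$ on the $s$-th axis is a clopen neighbourhood of $e$ in $L$ contained in $V$. So $L$ is zero-dimensional, a contradiction.
\end{proof}

Fix a $\Q$-subspace $\Omega$ of $\R$ of codimension one with $1\in\Omega$. The spaces $\Omega$ and $\Omega/\Z$ are zero-dimensional, as their complements in $\R$ and $\T$ are dense. Countably many translates of $\Omega/\Z$ cover $\T$, so $\Omega/\Z$ is not meagre.

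Put $B=\Z^{(\cont)}$. A sequence in $B$ or in $B\otimes B$ involves only countably many basis vectors of $B$. Any assignment of values to these vectors, in an Abelian group of size at most $\cont$, extends to a homomorphism of $B$ onto that group. Hence, in verifying ($\dagger$) below, we may test a given sequence with homomorphisms of $B$ that are not surjective.

\begin{lemma}\label{Le:forms}\hfill
\begin{itemize}
\item[(a)] Let $b_n\in B$. If $t\alpha(b_n)$ converges modulo $1$ for all $t\in\Omega$ and $\alpha\in\mathrm{Hom}(B,\Z)$, then $(b_n)$ is eventually constant.
\item[(b)] Let $b_n\in B\otimes B$. If $t(\alpha\otimes\beta)(b_n)$ converges modulo $1$ for all $t\in\Omega$ and $\alpha,\beta\in\mathrm{Hom}(B,\Z)$, then $(b_n)$ is eventually constant.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Omega/\Z$ is not meagre, Lemma \ref{Le:meagre} for $E=\Z$ shows that each integer sequence $\alpha(b_n)$, respectively $(\alpha\otimes\beta)(b_n)$, is eventually constant. Suppose that $d_n=b_{n+1}-b_n\neq0$ for infinitely many $n$. Choose the values of $\alpha$ and $\beta$ on the basis vectors involved independently and uniformly in $\{0,1\}$.

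In (a), if $d_n\neq0$, then $\alpha(d_n)\neq0$ with probability at least $1/2$. To see this, fix all values except that of one basis vector occurring in $d_n$. In (b), the same argument applied first to $\alpha$ and then to $\beta$ gives $(\alpha\otimes\beta)(d_n)\neq0$ with probability at least $1/4$. In both cases, infinitely many of these events occur with positive probability. This is a contradiction.
\end{proof}

\subsection{Two metabelian groups: proof of Theorem \ref{ThmC}}

Let $\pi\colon\K\to\T$ be evaluation at $1$. Define the continuous injective homomorphism $\iota\colon\R\to\K$ by $\iota(t)(q)=tq+\Z$. The group $\ker\pi$ is totally disconnected, being dual to $\Q/\Z$. For finite $n$, the subgroup $(\ker\pi)^n$ is essential in $\K^n$ (cf.\ \cite[Example 3.5]{DHP}). Indeed, a closed subgroup meeting it trivially is isomorphic to a closed torsion-free subgroup of $\T^n$, so it is trivial.

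We use the generalized Heisenberg groups of Megrelishvili \cite{M1}. For a biadditive map $\mu\colon X\times Y\to Z$ of Abelian groups, $\mathcal H(\mu)$ is the set $Z\times X\times Y$ with multiplication
$$
(z,x,y)(z',x',y')=(z+z'+\mu(x,y'),\,x+x',\,y+y').
$$
The commutator of these two elements is $\mu(x,y')-\mu(x',y)\in Z$. The map $\sigma(z,x,y)=(-z,-x,y)$ is an automorphism with $\sigma^2=\mathrm{id}$. Let $\mathcal H^\pm(\mu)=\mathcal H(\mu)\rtimes\Z(2)$ be the corresponding semidirect product. It is metabelian, since $Z\times X\times\{0\}$ is an Abelian normal subgroup with Abelian quotient.

\begin{proof}[{\bf Proof of Theorem \ref{ThmC}(a)}]
Let $\ell^2$ be the real Hilbert space, with norm $|\cdot|$. Define $\mu\colon\ell^2\times\ell^2\to\K$ by $\mu(x,y)=\iota(\langle x,y\rangle)$. With the product topology, $\Gamma=\mathcal H^\pm(\mu)$ is a Polish group, and $N=\ker\pi\leq\K$ is a compact normal subgroup. We verify the hypotheses of Proposition \ref{Prop:transfer} in four steps.

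\smallskip
1. [{\sl $\Gamma$ is minimal}] The argument follows the method of \cite{M1}. Let $\tau$ be a coarser Hausdorff group topology on $\mathcal H(\mu)$. It induces the original topology on the compact group $\K$. So there is a $\tau$-neighbourhood $U$ of $e$ with $\|\pi([g,g'])\|\leq1/4$ for $g,g'\in U$. For some $r>0$, the set $U$ contains all $(0,v,0)$ and $(0,0,v)$ with $|v|\leq r$.

If $(z,x,y)\in U$, then all numbers $\langle x,v\rangle$ with $|v|\leq r$ lie within $1/4$ of $\Z$. They fill the interval $[-r|x|,r|x|]$, so $|x|\leq1/(4r)$. Likewise $|y|\leq1/(4r)$. If $U_n$ is a $\tau$-neighbourhood of $e$ with $U_n^n\subseteq U$, then $|x|,|y|\leq1/(4rn)$ on $U_n$. Thus the homomorphism $\mathcal H(\mu)\to\ell^2\times\ell^2$ is $\tau$-continuous.

Consider a net that $\tau$-converges to $e$. Its last two coordinates tend to $0$. As $\K$ is compact, every subnet has a further subnet converging in the original topology, and the limit must be $e$. So $\tau$ is the original topology, and $\mathcal H(\mu)$ is minimal. Being also complete, $\mathcal H(\mu)$ is closed in every coarser Hausdorff group topology on $\Gamma$. It has index $2$, so it is open there, and $\Gamma$ is minimal.

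\smallskip
2. [{\sl The centre is trivial and $N$ is essential}] Every element outside $\mathcal H(\mu)$ acts on $\K$ by inversion. The centre of $\mathcal H(\mu)$ is $\K$, which has no elements of order $2$. Hence $\Gamma$ has trivial centre. Every element outside $\K$ has a non-trivial commutator, lying in $\K$, with a suitable element of $\mathcal H(\mu)$. So every non-trivial closed normal subgroup meets $\K$ non-trivially, and therefore meets $N$ non-trivially.

\smallskip
3. [{\sl The subgroup $L$}] Let $X=\ell^2\cap\Q^\N$, $Y=\Omega^{(\N)}$ and $Z=\pi^{-1}(\Omega/\Z)$. Then $\mu(X\times Y)\subseteq Z$, so $L=(Z\times X\times Y)\rtimes\Z(2)$ is a dense subgroup of $\Gamma$ containing $N$. It is not zero-dimensional, since the Erd\H os space $X$ is not \cite{E}. As $\Omega$ is a $\Q$-space containing $\Z$, every $\chi\in Z$ takes all its values in $\Omega/\Z$. So the points of each of $X$, $Y$ and $Z$ are separated by continuous maps to zero-dimensional spaces. Hence $L$ is totally disconnected.

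\smallskip
4. [{\sl Condition $(\dagger)$}] We have $\Gamma/N=\mathcal H^\pm(\pi\circ\mu)$. Let $A=\mathcal H^\pm(\otimes)$ for the map $\otimes\colon B\times B\to B\otimes B$. Given surjective homomorphisms $\varphi_1\colon B\to X$ and $\varphi_2\colon B\to Y$, define $\varphi_0\colon B\otimes B\to\Omega/\Z$ by
$$
\varphi_0(b\otimes b')=\langle\varphi_1(b),\varphi_2(b')\rangle+\Z.
$$
Then $\varphi_0$ is surjective, and $(\varphi_0,\varphi_1,\varphi_2,\mathrm{id})$ is a homomorphism of $A$ onto $L/N$. Let $\Phi$ consist of these homomorphisms.

Suppose that $a_n=(z_n,x_n,y_n,\varepsilon_n)\in A$ has convergent images under all members of $\Phi$. Then $\varepsilon_n$ is eventually constant. Let $v=(1,0,0,\dots)$, $t\in\Omega$ and $\alpha,\beta\in\mathrm{Hom}(B,\Z)$, and test the sequence with $\varphi_1(b)=\alpha(b)v$ and $\varphi_2(b)=t\beta(b)v$. We find that $\alpha(x_n)$ and $t\beta(y_n)$ converge in $\R$, and that $t(\alpha\otimes\beta)(z_n)$ converges modulo $1$. By Lemma \ref{Le:forms}, $(a_n)$ is eventually constant.

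\smallskip
The group given by Proposition \ref{Prop:transfer} is a subgroup of a power of $L$. So it is metabelian and totally disconnected.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ThmC}(b)}]
Let $\Gamma=\K^2\rtimes\Z(2)$, where $\Z(2)$ acts by inversion, and let $N=(\ker\pi)^2$. The group $\Gamma$ is compact, metrizable and metabelian, with trivial centre. A normal subgroup not contained in $\K^2$ contains $2\K^2=\K^2$. So $N$ is essential in $\Gamma$.

We use the classical construction of an additive function with a large graph. There is a $\Q$-linear map $\psi\colon\Omega\to\R$ with $\psi(1)=0$ whose graph meets every closed subset of $\R^2$ whose first projection contains an open interval. Indeed, list these sets as $F_\xi$, $\xi<\cont$. Since $\Omega$ meets every open interval in $\cont$ points, we can pick $(x_\xi,y_\xi)\in F_\xi$ with $x_\xi\in\Omega$ outside the $\Q$-span of $1$ and the previous $x_\eta$. Put $\psi(1)=0$ and $\psi(x_\xi)=y_\xi$, and extend linearly.

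The group $H_0=\{(x,y)\in\Omega\times\R:y-\psi(x)\in\Omega\}$ contains $\Q\times\Omega$, so it is dense in $\R^2$. Put
$$
H=H_0/\Z^2\leq\T^2,\qquad L=(\pi\times\pi)^{-1}(H)\rtimes\Z(2).
$$
Then $L$ is dense in $\Gamma$ and contains $N$. The first projection of $H$ has image $\Omega/\Z$ and kernel $\{0\}\times\Omega/\Z$. These two groups and $N$ are hereditarily disconnected, and hence so is $L$.

Suppose that $L$ is zero-dimensional. The map $\iota\times\iota$ embeds $H_0\cap[-1/4,1/4]^2$ in $L$, so $H_0$ has a non-empty bounded clopen subset $U$. The open set $O=\R^2\setminus\overline{H_0\setminus U}$ satisfies $U\subseteq O\subseteq\overline U$. So $O$ is bounded and its boundary misses $H_0$. Every vertical line meeting $O$ meets its boundary. Therefore the boundary meets the graph of $\psi$, which lies in $H_0$. This contradiction shows that $L$ is not zero-dimensional.

Finally, let $A=B\rtimes\Z(2)$, with $\Z(2)$ acting by inversion. Let $\Phi$ consist of the homomorphisms of $A$ onto $L/N=H\rtimes\Z(2)$ induced by the surjective homomorphisms $B\to H$. Testing a sequence with the maps $b\mapsto(0,t\alpha(b))+\Z^2$, where $t\in\Omega$ and $\alpha\in\mathrm{Hom}(B,\Z)$, we obtain ($\dagger$) from Lemma \ref{Le:forms}(a). Proposition \ref{Prop:transfer} now gives the required subgroup of a power of $L$.
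\end{proof}

The last group maps onto the non-compact metrizable group $L$. So it is also a precompact, sequentially complete minimal group that is not pseudocompact (compare \cite[Question 3.1(4)]{DU2}).

The two items of Theorem \ref{ThmC} cannot be combined. For pseudocompact groups this is known (see \cite{D,DL}). We include the short argument for precompact groups, without claiming that it is new.

\begin{proposition}\label{Prop:td}
Every precompact, totally disconnected minimal group $G$ is zero-dimensional.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the family of clopen neighbourhoods of $e$ in $G$, and put $N=\bigcap_{U\in\mathcal U}\overline U$, with closures taken in $\widetilde G$. If $g\in U\in\mathcal U$, then $g^{-1}U\in\mathcal U$, so $gN\subseteq\overline U$. Hence $\overline UN\subseteq\overline U$ for all $U\in\mathcal U$, and $NN\subseteq N$. The family $\mathcal U$ is invariant under inversion and under conjugation by the dense subgroup $G$. So $N$ is a closed normal subgroup of $\widetilde G$.

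Since $N\cap G=\bigcap\mathcal U=\{e\}$, Fact \ref{Fact:dense}(a) gives $N=\{e\}$. The family $\mathcal U$ is closed under finite intersections, so by compactness every neighbourhood of $e$ in $\widetilde G$ contains some $\overline U$.
\end{proof}

\section{Final comments and open questions}\label{Sec:Final}

For a countably infinite $A$, the group $A_\lambda$ of Theorem \ref{ThmA} is separable and has weight $\cont$. On the other hand, compact spaces of weight less than the splitting number $\mathfrak s$ are sequentially compact. So every precompact sequentially complete group of such weight is countably compact.

\begin{question}
What is the least weight of a precompact sequentially $h$-complete group that is not countably compact?
\end{question}

If $G$ is $\lambda$-compact, then $\lambda$ induces a retraction of $G^\N/G^{(\N)}$ onto the diagonal copy of $G$. This reduced power is algebraically compact (see \cite[\S42]{F}), and hence so is $G$. By Proposition \ref{Prop:char}(b), a non-trivial precompact free Abelian group therefore cannot have property (a) of Theorem \ref{ThmA}. This argument does not apply if one asks only for sequential $h$-completeness of the group itself.

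\begin{question}
Which Abelian groups admit a sequentially $h$-complete group topology without infinite countably compact subspaces? Is $\Z^{(\cont)}$ among them?
\end{question}

The groups of Theorem \ref{ThmC} are proper dense subgroups of groups with non-trivial connected component. So our construction does not decide the following.

\begin{question}
Is every complete, totally disconnected minimal group zero-dimensional?
\end{question}

\end{document}
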